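# The growth of optimal bounding constants for Lorentzian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huh, Soskin and Wang asked whether one universal constant bounds every normalized bounded ratio of Lorentzian matrices. We show that none does. The largest optimal constant of a normalized ratio of length at most $k$ is $(2e^\gamma+o(1))\log k$, where $\gamma$ is Euler's constant. For $n\times n$ matrices, the logarithm of the largest constant has order $\log\log n$. In every degree $d\ge3$, by contrast, the largest constant is doubly exponential in a power of the number of variables. This already happens for mixed volumes of zonotopes in $\mathbb R^3$.

## 1. Introduction

Let $\Delta_n^d=\{\alpha\in\mathbb Z_{\ge0}^n:|\alpha|=d\}$ with $n,d\ge2$. A polynomial
$$f=\sum_{\alpha\in\Delta_n^d}p_\alpha\frac{x^\alpha}{\alpha!},\qquad p_\alpha>0,$$
is *Lorentzian* [BH] if each matrix $(p_{\beta+e_i+e_j})_{i,j}$, $\beta\in\Delta_n^{d-2}$, has at most one positive eigenvalue. For $w\in\mathbb R^{\Delta_n^d}$ put
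$$B(w)=\sup_{f\text{ Lorentzian}}\ \prod_\alpha p_\alpha^{w_\alpha}.$$
If $B(w)<\infty$, then $w$ is a *bounded ratio* and $B(w)$ is its *optimal constant*. Bounded ratios generalize the Alexandrov–Fenchel inequality. The basic examples are the *triangular ratios*
$$\frac{p_{\beta+2e_i}\,p_{\beta+e_j+e_k}}{p_{\beta+e_i+e_j}\,p_{\beta+e_i+e_k}}\le2 .$$

Rescaling the variables shows that a bounded ratio is orthogonal to all linear functions of $\alpha$, and hence to constants. Define
$$\ell(w)=\tfrac12\|w\|_1,\qquad N(w)=\langle w,q\rangle,\quad\text{where } q(\alpha)=\sum_i\binom{\alpha_i}2 .$$
The *length* $\ell(w)$ is the total exponent of the denominator. Every nonzero bounded ratio has $N(w)>0$ (Lemma 2.2), and we call it *normalized* if $N(w)=1$. For $d=2$ this is the normalization of [HHSW]. In every degree, the triangular ratios are normalized. We study
$$\kappa(n,d)=\sup\{\log B(w):w\text{ a normalized bounded ratio on }\Delta_n^d\}.$$

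### Previous results

Huang, Huh, Soskin and Wang [HHSW] identified the cone of quadratic bounded ratios with the dual of the cut cone. In all degrees, the cone is dual to the set of M-convex functions, by Baldi and Kummer [BK] and Bathija, Rohatgi and Soskin [BRS]. Much less was known about the constants.

- In [HHSW] it is proved that $\kappa(n,2)\le\log2$ for $n\le5$, and this is conjectured for all $n$.
- Baldi and Kummer [BK] disproved the conjecture by showing $\kappa(7,2)>\log2.016$. A counterexample due to Zhou is also reported in [HHSW].
- For $n=3$, Chen, Gan, Liu, Wang and Wu [CGLWW1], and independently [BRS], proved that the triangular ratios generate the cone, and gave a variational formula for $B(w)$. In particular $\kappa(3,d)\le\log 2$. The triangular ratios also generate when $(n,d)=(4,3)$ [BRS]. In all other cases with $n\ge4$ and $d\ge3$, the ratios coming from quadratic derivatives do not generate the cone [CGLWW2].

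In a footnote added after the counterexamples, [HHSW] asks whether *some* universal constant bounds all normalized quadratic ratios. It also raises the problem of the optimal constants for a given degree and number of variables.

### New results

Let $\Lambda(k)$ be the supremum of $B(w)$ over all normalized bounded ratios of Lorentzian matrices of any size with $\ell(w)\le k$.

**Theorem A.** *As $k\to\infty$,*
$$\Lambda(k)=(2e^\gamma+o(1))\log k .$$
*In particular, there is no universal constant for normalized bounded ratios of Lorentzian matrices.*

**Theorem B.** *As $n\to\infty$,*
$$\tfrac12\log\log n-O(1)\ \le\ \kappa(n,2)\ \le\ \log\log n+O(1).$$

**Theorem C.** *Fix $d\ge3$. There are $c_d,C_d>0$ such that, for all large $n$,*
$$c_d\,\frac{2^{n/3}}n\ \le\ \kappa(n,d)\ \le\ \exp\big(C_d\,n^{d-2}\log n\big).$$
*Moreover, for $n=3m+11$ there is an explicit bounded ratio $w$ on $\Delta_n^3$, with integer exponents and $\ell(w)=O(n)$, that takes a value at least $2^{2^m-O(m)}$ on the volume polynomial of $n$ zonotopes in $\mathbb R^3$.*

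By Theorem B, a normalized product of ratios from quadratic derivatives has constant $O(\log n)$. So Theorem C also measures how far such ratios are from generating the cone.

Theorem A is asymptotically exact. We do not determine the coefficient of $\log\log n$ in Theorem B. Theorem C determines $\log\kappa(n,3)$ up to a factor $O(\log n)$, but leaves the power of $n$ open for $d\ge4$.

## 2. Preliminaries

For $\nu:\Delta_n^d\to\mathbb R$ and $\beta\in\Delta_n^{d-2}$, write $\nu(\beta ij)=\nu(\beta+e_i+e_j)$. For indices $i,j,k,l$, not necessarily distinct, consider the *three sums*
$$\nu(\beta ij)+\nu(\beta kl),\qquad\nu(\beta ik)+\nu(\beta jl),\qquad\nu(\beta il)+\nu(\beta jk).\tag{2.1}$$
The function $\nu$ is *M-convex* if the two smallest sums are always equal. This agrees with the usual definition by the local exchange theorem [Mu, Theorem 6.4].

The *cut cone* $\mathrm{Cut}_n$ is generated by the vectors $(|\chi_i-\chi_j|)_{i<j}$ with $\chi\in\{0,1\}^n$. We use three known facts.

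**(F1)** [BK, Corollary 1.2], [BRS, Theorem A]. A vector $w$ is a bounded ratio if and only if $\langle w,\nu\rangle\ge0$ for all M-convex $\nu$.

**(F2)** [HHSW, Theorem B]. For $d=2$, a bounded ratio is determined by its off-diagonal part. The off-diagonal parts that occur are exactly those with $\sum_{i<j}w_{ij}\xi_{ij}\le0$ for all $\xi\in\mathrm{Cut}_n$. Here $N(w)=-\sum_{i<j}w_{ij}$, and in computing $B(w)$ one may assume $p_{ii}=1$.

**(F3)** [BHKL, Section 3]. If $f$ is Lorentzian and $\nu(\alpha)=-\log p_\alpha$, then the two smallest sums in (2.1) differ by at most $\log4$. Indeed, the square roots of the three corresponding products satisfy the triangle inequalities.

Call a symmetric function $\theta$ on $[n]^2$ *ultrametric* if $\theta(x,z)\ge\min\{\theta(x,y),\theta(y,z)\}$ for all $x,y,z$. The next lemma is standard.

**Lemma 2.1.** *Suppose that for each $\beta$ we have $\nu(\beta ij)=\theta_\beta(i,j)+a_\beta(i)+a_\beta(j)$ with $\theta_\beta$ ultrametric. Then $\nu$ is M-convex.*

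*Proof.* The $a_\beta$ contribute equally to the three sums. It suffices to show that $\theta(i,j)+\theta(k,l)$ is at least one of the other two sums. After swapping $i,j$ or $k,l$, we may assume that $\theta(i,k)$ is the largest of $\theta(i,k),\theta(i,l),\theta(j,k),\theta(j,l)$. Then $\theta(i,j)\ge\theta(j,k)$ and $\theta(k,l)\ge\theta(i,l)$. ∎

**Lemma 2.2.** *Every bounded ratio satisfies $\ell(w)\le|\Delta_n^d|\,N(w)$. If $d=2$, then $w_{ii}\ge0$ and $\ell(w)\le nN(w)$.*

*Proof.* We have $q(\beta ij)=q(\beta)+\beta_i+\beta_j+\delta_{ij}$. By Lemma 2.1, $q+\mathbf 1_{\{\alpha\}}$ is M-convex for every $\alpha$. So $w_\alpha\ge-N(w)$ by (F1).

For $d=2$, the functions $\mathbf 1_{\{2e_i\}}$ are M-convex, so $w_{ii}\ge0$. The function $q+\mathbf 1_M$ is M-convex for every matching $M$ of the complete graph. Hence the negative entries of $w$ on any matching have total size at most $N(w)$. The complete graph is a union of $n$ matchings. ∎

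For $x,y$ in the open unit ball of $\mathbb R^D$, put
$$p(x,y)=\frac{1-\langle x,y\rangle}{\sqrt{(1-|x|^2)(1-|y|^2)}}.$$
This is the hyperbolic cosine of the distance in the Klein model. Positive Lorentzian matrices with unit diagonal are the Gram matrices of future-pointing unit vectors in Minkowski space. They are therefore exactly the matrices $(p(x_i,x_j))$, with $D$ arbitrary and repeated points allowed.

We also use an elementary inequality. For $m,a\in[0,1]$ with $v=m(1-m)>0$, and any $\theta>0$,
$$v\le a(1-a)+|m-a|\le a(1-a)+\theta v+\frac{(m-a)^2}{4\theta v}.\tag{2.2}$$

## 3. The upper bounds in degree two

We show that $\log p_{ij}$, plus a constant, is very close to a point of the cut cone. The construction smooths the Crofton formula for hyperbolic space (compare [Ro]).

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $G$ be a standard normal variable. Put
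$$J(U)=\int_{-U}^U\frac{\Phi(t)(1-\Phi(t))}{\phi(t)}\,dt .$$
For jointly normal standard variables $Z_1,Z_2$ with correlation $\tau\in[0,1]$, Plackett's formula [Pl] gives
$$V(t,\tau):=\mathbb P(Z_1\le t,\,Z_2\le t)-\Phi(t)^2=\int_0^\tau\frac{e^{-t^2/(1+\sigma)}}{2\pi\sqrt{1-\sigma^2}}\,d\sigma .$$
Integrating first in $t$, we get
$$\int_{-U}^U\frac{V(t,\tau)}{\phi(t)}\,dt=\int_0^\tau\mathbb P\Big(G^2\le U^2\,\frac{1-\sigma}{1+\sigma}\Big)\frac{d\sigma}{1-\sigma}.\tag{3.1}$$
Take $\tau=1$. Since $\mathbb E\log G^2=-\gamma-\log2$, dominated convergence gives
$$J(U)=\mathbb E\,\log_+\frac{U^2+G^2}{2G^2}=\log U^2+\gamma+o(1)\qquad(U\to\infty).\tag{3.2}$$

**Proposition 3.1.** *Let $(p_{ij})$ be a positive Lorentzian matrix with unit diagonal, and let $U>0$. There is $\xi\in\mathrm{Cut}_n$ such that, for all $i<j$,*
$$0\le\xi_{ij}-\log p_{ij}-J(U)\le2U^{-2}e^{-U^2/2}.$$

*Proof.* Write $p_{ij}=p(x_i,x_j)$. On pairs $(t,g)\in\mathbb R\times\mathbb R^D$, let $\mu$ be the product of $dt/(2\phi(t))$ and the standard Gaussian measure. Put
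$$u_x(t,g)=\frac{t+\langle g,x\rangle}{\sqrt{1-|x|^2}}.$$
The density of $\mu$ is proportional to $e^{(t^2-|g|^2)/2}$, so $\mu$ is Lorentz invariant. Hence, with $p=p(x,y)$, the pair $(u_x,u_y)$ has the same distribution under $\mu$ as $(t,\ pt+\sqrt{p^2-1}\,g_1)$.

For fixed $t$, the variable $\Phi(pt+\sqrt{p^2-1}\,g_1)$ has mean $\Phi(t)$ and variance $V(t,1-p^{-2})$. To see this, write $\Phi(u)=\mathbb P(G\le u)$ and note that $(G-\sqrt{p^2-1}\,g_1)/p$ is standard normal. By (3.1) with $U=\infty$,
$$\int\big(\Phi(u_x)-\Phi(u_y)\big)^2d\mu=\log p(x,y).$$
The formula for the mean shows that $\Phi(u_x)-\Phi(u_y)$ is orthogonal in $L^2(\mu)$ to every square-integrable function of $u_x$. By symmetry, the same holds for functions of $u_y$.

Let $\psi$ equal $\Phi$ on $[-U,U]$, equal $0$ below $-U$, and equal $1$ above $U$. Put $r=\psi-\Phi$. Since $\Phi(-t)\le\phi(t)/t$ for $t>0$,
$$\|r(u_x)\|_2^2=\int_U^\infty\frac{\Phi(-t)^2}{\phi(t)}\,dt\le\frac{\Phi(-U)}{U^2}\le\frac{e^{-U^2/2}}{2U^2}.$$

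Write $\psi_i=\psi(u_{x_i})$. The vector $(\psi_i+\psi_j-2\psi_i\psi_j)_{i<j}$ lies in $\mathrm{Cut}_n$: it is the expected cut vector when the $\chi_i$ are independent with means $\psi_i$. Let $\xi\in\mathrm{Cut}_n$ be its integral against $\mu$. By orthogonality,
$$\begin{aligned}\xi_{ij}&=\int\big[(\psi_i-\psi_j)^2+\psi_i(1-\psi_i)+\psi_j(1-\psi_j)\big]d\mu\\&=\log p_{ij}+\|r(u_{x_i})-r(u_{x_j})\|_2^2+J(U).\end{aligned}$$
The middle term is at most $2U^{-2}e^{-U^2/2}$. ∎

Let $w$ be normalized with $\ell(w)\le k$, where $k\ge2$. Take $U^2=2\log k$ and apply (F2) to $\xi$. This gives
$$\log\Lambda(k)\le J\big(\sqrt{2\log k}\big)+\frac1{\log k}=\log(2\log k)+\gamma+o(1).\tag{3.3}$$
This is the upper bound in Theorem A. By Lemma 2.2, $\kappa(n,2)\le\log\Lambda(n)$, which gives the upper bound in Theorem B.

## 4. The matching lower bound in Theorem A

Fix a large $k$, and put $\lambda=\log\Lambda(k)$ and $\delta=2\lambda/k$. The triangular ratio gives $\lambda\ge\log2$, and (3.3) gives $\lambda=O(\log\log k)$.

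**Lemma 4.1.** *Let $X$ be a finite subset of the open unit ball. There are a number $c\le\lambda$ and a finitely supported measure $\mu$ on functions $\chi:X\to[0,1]$ such that*
$$S(x,y):=\int\big(\chi(x)+\chi(y)-2\chi(x)\chi(y)\big)\,d\mu$$
*satisfies $|S(x,y)-\log p(x,y)-c|\le\delta$ for all $x,y\in X$, including $x=y$.*

*Proof.* Take $R\ge k$ copies of each point of $X$, and let $(p_{ij})$ be the resulting Lorentzian matrix. Maximize $\sum_{i<j}w_{ij}\log p_{ij}$ subject to the inequalities in (F2) and to
$$\sum_{i<j}w_{ij}=-1,\qquad\sum_{i<j}\max\{-w_{ij},0\}\le k.$$
This linear program is feasible and has value at most $\lambda$. By duality there are $c\in\mathbb R$, $\eta\ge0$ and $\xi$ in the cut cone with
$$c+k\eta\le\lambda,\qquad0\le\xi_{ij}-\log p_{ij}-c\le\eta .$$
For two copies $i,j$ of one point we get $0\le\xi_{ij}\le c+\eta\le\lambda$. In particular $(k-1)\eta\le\lambda$, so $\eta\le\delta$.

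Write $\xi$ as a nonnegative combination of cuts. For each cut, let $\chi(x)$ be the fraction of the copies of $x$ that it contains. Then $S(x,y)$ is the average of $\xi_{ij}$ over copies $i$ of $x$ and $j$ of $y$, where $\xi_{ii}=0$. The terms with $i=j$ lower $S(x,x)$ by at most $\lambda/R\le\delta$. ∎

**Step 1: a martingale for each $\chi$.** Fix $\rho,T\in(0,1)$. Let $X$ be a finite $1/D$-net of the closed ball of radius $\rho$ in $\mathbb R^D$, and apply Lemma 4.1. Define a Borel map $\pi:\mathbb R^D\to X$ by projecting $\rho b/\sqrt D$ onto that ball and rounding to the net.

Let $(W_t)_{0\le t\le1}$ be standard Brownian motion in $\mathbb R^D$, and put
$$Y_t=\pi(W_t),\qquad\chi_t=\chi(Y_t),\qquad M_t=\mathbb E[\chi(Y_1)\mid W_s,\ s\le t].$$
Write $\mathcal E$ for expectation followed by integration over $\chi$ against $\mu$.

Given $t$, let $Y_1'$ be a copy of $Y_1$ obtained by continuing the Brownian motion independently after time $t$. By the law of large numbers, as $D\to\infty$,
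$$|Y_1|^2,\ |Y_1'|^2\to\rho^2,\qquad|Y_t|^2,\ \langle Y_t,Y_1\rangle,\ \langle Y_1,Y_1'\rangle\to\rho^2t .$$
The convergence is in probability and uniform in $t$. On the ball of radius $\rho$, $\log p(x,y)$ is a bounded Lipschitz function of $|x|^2$, $|y|^2$ and $\langle x,y\rangle$. Put $L(t)=\log\frac{1-\rho^2t}{1-\rho^2}$. For $D$ large and all $t$, we obtain
$$\begin{aligned}
2\,\mathcal E[M_t(1-M_t)]&=\mathbb E\,S(Y_1,Y_1')=L(t)+c\pm2\delta,\\
\mathcal E[M_t+\chi_t-2M_t\chi_t]&=\mathbb E\,S(Y_1,Y_t)=\tfrac12L(t)+c\pm2\delta,\\
2\,\mathcal E[\chi_t(1-\chi_t)]&=\mathbb E\,S(Y_t,Y_t)=c\pm\delta,
\end{aligned}$$
where $\pm a$ denotes an error of size at most $a$.

Subtract half of the first and third lines from the second. Together with the third line, this gives
$$\mathcal E(M_t-\chi_t)^2\le4\delta,\qquad\mathcal E[\chi_t(1-\chi_t)]\le\tfrac12(\lambda+\delta).\tag{4.1}$$
The first line at times $0$ and $T$, with the martingale property, gives
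$$\mathcal E(M_T-M_0)^2\ge\tfrac12\log\frac1{1-\rho^2T}-2\delta.\tag{4.2}$$

**Step 2: the mass away from $0$ and $1$.** Put $\varepsilon=(\log k)/k$, define $U$ by $\Phi(-U)=\varepsilon$, and let
$$g(m)=m(1-m)\mathbf 1_{[\varepsilon,1-\varepsilon]}(m),\qquad\theta=\sqrt{\delta/\varepsilon}=\sqrt{2\lambda/\log k}.$$
On the support of $g$ we have $m(1-m)\ge\varepsilon/2$. So (2.2) gives
$$(1-\theta)g(m)\le a(1-a)+\frac{(m-a)^2}{2\theta\varepsilon}\qquad(m,a\in[0,1]).$$
By (4.1), for every $t$,
$$2\,\mathcal E\,g(M_t)\le\lambda':=\frac{\lambda+\delta+4\theta}{1-\theta}.\tag{4.3}$$
Since $\lambda=O(\log\log k)$, we have $\lambda'=\lambda+o(1)$ as $k\to\infty$.

**Step 3: a bound on the quadratic variation.** Let $I=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. If $F:\mathbb R^D\to[0,1]$ and $Z$ is a standard Gaussian vector, then
$$|\mathbb E[F(Z)Z]|\le I(\mathbb EF(Z)).$$
Indeed, for a unit vector $e$ and a given value of $\mathbb EF(Z)$, the quantity $\mathbb E[F(Z)\langle Z,e\rangle]$ is largest when $F$ is the indicator of a half-space $\{\langle\cdot,e\rangle>z\}$. This is the gradient bound of Bakry and Ledoux [BL].

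We have $M_t=H_t(W_t)$, where $H_t(b)=\mathbb E\,\chi(\pi(b+\sqrt{1-t}\,Z))$. Differentiating the Gaussian kernel and using the bound above gives $|\nabla H_t|\le I(H_t)/\sqrt{1-t}$. Thus
$$d\langle M\rangle_t\le I(M_t)^2\,\frac{dt}{1-t}.\tag{4.4}$$

**Step 4: a test function.** The substitution $m=\Phi(u)$ gives $\int_0^1g/I^2=J(U)$. Define $h$ on $[0,1]$ by
$$h(0)=h'(0)=0,\qquad h''=1-\frac{g}{J(U)\,I^2}.$$
The function $h''$ is bounded, symmetric about $1/2$, and has integral zero. So $h(1)=h'(1)=0$. Hence, for a constant $C$ depending only on $k$ and all $m,a\in[0,1]$,
$$|h(m)|\le C\min\{m,1-m\}^2\le2C\big(a(1-a)+(m-a)^2\big).$$
By (4.1), $\mathcal E|h(M_t)|$ is bounded by a constant depending only on $k$.

Itô's formula applies to $h$, since $h'$ is Lipschitz [RY, Chapter VI, §1]. Together with (4.4), it gives
$$\begin{aligned}
\mathbb E(M_T-M_0)^2&=\mathbb E\int_0^T\Big(h''+\frac g{J(U)I^2}\Big)(M_t)\,d\langle M\rangle_t\\
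&\le2\,\mathbb E\big[h(M_T)-h(M_0)\big]+\frac1{J(U)}\int_0^T\mathbb E\,g(M_t)\,\frac{dt}{1-t}.
\end{aligned}$$
Integrate against $\mu$ and use (4.2) and (4.3). We obtain
$$\log\frac1{1-\rho^2T}\le C'+\frac{\lambda'}{J(U)}\log\frac1{1-T},$$
where $C'$ depends only on $k$. Let $\rho\to1$ and then $T\to1$. This forces $\lambda'\ge J(U)$.

Finally, $U^2=(2+o(1))\log k$. So (3.2) gives $\lambda\ge\log(2\log k)+\gamma-o(1)$. With (3.3), this proves Theorem A. ∎

## 5. The lower bound in Theorem B

The configurations in Section 4 are very large. To control the size we use limited independence and hypercontractivity. Hypercontractivity was used to obstruct $\ell_1$-embeddings by Khot and Vishnoi [KV].

Let $K$ be a large integer and $D=16^K$. Each polynomial $P$ of degree less than $4K$ over $\mathbb F_D$ gives a sign vector $s=((-1)^{\operatorname{Tr}P(z)})_{z\in\mathbb F_D}$. This is a list of $Q=D^{4K}$ vectors, and the coordinates of a uniformly chosen member are $4K$-wise independent uniform signs. Write $\mathbb E$ for averages over the list.

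Put $\rho^2=1-1/D$. Our configuration consists of the $Q$ points $\rho s/\sqrt D$ and $Q$ copies of the origin. It has $n=2^{16K^2+1}$ points $x_i$.

Let $c=\kappa(n,2)\geq0$. We show that $c\ge\log K-O(1)$, and we may assume $c\le\log K$. By (F2) and cone duality, $(\log p_{ij}+c)_{i<j}\in\mathrm{Cut}_n$. Let $\mu$ be a measure on $\{0,1\}^n$ representing this vector. If $\sum b_i=0$, then
$$\begin{aligned}\int\Big(\sum_ib_i\chi_i\Big)^2d\mu&=-\frac12\sum_{i\ne j}b_ib_j(\log p_{ij}+c)\\&=\sum_{r\ge1}\frac1{2r}\sum_{i,j}b_ib_j\langle x_i,x_j\rangle^r+\frac c2\sum_ib_i^2.\end{aligned}\tag{5.1}$$

For a cut $\chi$, let $a$ be its average over the copies of the origin. With $s_A=\prod_{z\in A}s_z$, put
$$m=\mathbb E\chi(s),\qquad v=m(1-m),\qquad\Omega=\sum_{1\le|A|\le K}\big(\mathbb E\,\chi(s)s_A\big)^2.$$

**Integrated estimates.** Since $p_{ij}\le2D$,
$$\int a(1-a)\,d\mu\le\frac c2,\qquad\int v\,d\mu\le\frac{c+\log2D}2=O(K).$$
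For independent $s,s'$, the variable $\langle s,s'\rangle/D\in[-1,1]$ has mean $0$ and second moment $1/D$. So (5.1) gives
$$\int(m-a)^2d\mu\le\frac1D\sum_{r\ge1}\frac{\rho^{2r}}{2r}+\frac cQ\le\frac{\log D}D.$$
Next,
$$\mathbb E\big[s_As'_A\langle s,s'\rangle^r\big]=\sum_{z_1,\dots,z_r}\big(\mathbb E\,s_As_{z_1}\cdots s_{z_r}\big)^2 .$$
This is nonnegative, and is at least $r!$ when $|A|=r$. So (5.1) gives, for large $K$,
$$\int\Omega\,d\mu\ge\sum_{r=1}^K\frac{\rho^{2r}}{2r}\binom Dr\frac{r!}{D^r}\ge\frac12\log K .$$

**A pointwise estimate.** Bessel's inequality gives $\Omega\le v$. Let
$$F=\sum_{1\le|A|\le K}(\mathbb E\chi s_A)\,s_A,$$
so that $\|F\|_2^2=\Omega$. Bonami's inequality [Bo] states that $\|F\|_4\le3^{K/2}\|F\|_2$ for polynomials of degree at most $K$ in independent signs. It holds here too, because $F^4$ has degree at most $4K$.

Apply Hölder's inequality to $\Omega=\mathbb E\chi F=-\mathbb E(1-\chi)F$. This gives
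$$\Omega\le3^K\min\{m,1-m\}^{3/2}\le3^K(2v)^{3/2}.$$
If $v\le1/(8K^29^K)$, then $\Omega\le v/K$. Otherwise use $\Omega\le v$ and (2.2) with $\theta=1/K$. In both cases,
$$\Omega\le a(1-a)+\frac vK+2K^39^K(m-a)^2 .$$

Integrating and using $D=16^K$, we get $\frac12\log K\le\frac c2+O(1)$. Now $\log K=\frac12\log\log n-O(1)$. Also $\kappa(n,2)$ is nondecreasing in $n$, as one sees by extending ratios by zero and repeating a point. Theorem B follows. ∎

## 6. Doubly exponential constants in degree three

We use a projective configuration that constructs $1/2$ and squares it $m$ times. Repeated squaring by von Staudt constructions appears in [GPS]. Over $\mathbb R$ the result is doubly exponentially small. For a non-archimedean absolute value it is not small at all, because $|1/2|\ge1$. We express this difference by one *linear* inequality, with small coefficients, valid for *all* M-convex functions.

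### 6.1. The configuration

Put $s_j=2^{-2^j}$ for $0\le j\le m$. There are $n=3m+11$ labels. One is a special label $o$. Each other label $x$ carries a vector $v_x\in\mathbb R^3$. The labels $1,2,3$ carry the standard basis. The remaining labels and vectors are
$$g:(1,1,-1),\qquad a(s):(1,-s,0),\qquad b(s):(0,1,-s),\qquad c(s):(1,0,-s),$$
for $s\in\{1,s_0,\dots,s_m\}$.

A *product triple* is $(a(s),b(t),c(st))$, where $(s,t)$ is $(1,1)$, $(s_j,1)$, $(1,s_j)$ or $(s_j,s_j)$ with $j<m$.

The *listed lines* are the product triples and
$$\{a(s),1,2\},\quad\{b(s),2,3\},\quad\{c(s),1,3\},$$
$$\{1,b(1),g\},\quad\{2,c(1),g\},\quad\{c(\tfrac12),a(1),g\}.$$
Each is linearly dependent.

The *listed bases* are:

- all independent triples among $1,2,3,g,a(1),b(1),c(1),c(\frac12)$;
- the triples $\{a(s),2,3\}$, $\{b(s),1,3\}$ and $\{c(s),2,3\}$;
- the triples $\{a,b,3\}$ and $\{b,c,3\}$ for each product triple $(a,b,c)$.

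In each, $|\det|$ lies between two positive absolute constants.

### 6.2. The inequality

For $\nu:\Delta_n^3\to\mathbb R$, write $\nu(xyz)=\nu(e_x+e_y+e_z)$ and define
$$[xyz]=\nu(xyz)-\nu(oox)-\nu(ooy)-\nu(ooz)+2\nu(ooo),$$
$$D_x=[xxx]-[oxx],\qquad L(x|yz)=D_x+2[oyz]-[xyz].$$
Note that $[oox]=0$ for every $x$. Say that $x$ is *joined* to a listed line $\{x,y,z\}$ if $\|v_y\times v_z\|_1\ge1$. Put
$$E=\sum_{\text{listed bases}}[xyz]\ +\sum_{x\text{ joined to }\{x,y,z\}}L(x|yz).$$
This is an integral linear form in $\nu$ whose coefficients have total absolute value $O(n)$.

**Proposition 6.1.** *Every M-convex $\nu$ satisfies $[c(s_m)\,1\,2]\le10E$.*

*Proof.* The bracket differs from $\nu$ by a linear function, so it is M-convex.

**Step 1: linear inequalities.** The condition on (2.1) with a repeated index says
$$[txx]+[tyz]\ge[txy]+[txz].$$
Taking the repeated index to be $o$ gives $[oyz]\ge0$ and
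$$[xyz]\ge[oxy]+[oxz]\ge0.\tag{6.1}$$
Adding $[yxx]+[yoz]\ge[yxo]+[yxz]$ and $[xxx]+[xoy]\ge[xxo]+[xxy]$ gives
$$[xyz]\le D_x+[oyz].\tag{6.2}$$
Hence $L(x|yz)\ge|D_x-[xyz]|$. All terms of $E$ are therefore nonnegative, and each listed basis has bracket in $[0,E]$.

The following joins can be checked directly.

- The label $1$ is joined to each $\{a(s),1,2\}$, to each $\{c(s),1,3\}$, and to $\{1,b(1),g\}$.
- The label $2$ is joined to $\{a(1),1,2\}$, to each $\{b(s),2,3\}$, and to $\{2,c(1),g\}$.
- The label $c(s)$ is joined to $\{c(s),1,3\}$ and to each product triple containing it.
- The label $c(\frac12)$ is joined to $\{c(\frac12),a(1),g\}$.

So every listed line and every $c(s)$ is connected to $1$ by a path of joins. Summing along a simple path gives
$$[xyz]\ge D_1-E\ \text{ for every listed line},\qquad D_{c(s)}\le D_1+E.$$
If $D_1\le8E$, then (6.2) and (6.1) give
$$[c(s_m)12]\le D_{c(s_m)}+[o12]\le9E+[123]\le10E,$$
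and we are done.

Assume from now on that $D_1>8E$. Then every listed line has bracket greater than $7E$. For a listed line $\{x,y,z\}$ and any labels $u,v$, it follows that
$$[xyu]+[xzv]=[xyv]+[xzu]\quad\text{whenever one side is at most }7E.\tag{6.3}$$
Indeed, the third sum $[xyz]+[xuv]$ exceeds $7E$. These identities are exact, so errors will not accumulate along the construction.

**Step 2: multiplication.** Put
$$\begin{aligned}\mathsf A(s)&=[a(s)13]-[a(s)23],\\ \mathsf B(s)&=[b(s)12]-[b(s)13],\\ \mathsf C(s)&=[c(s)12]-[c(s)23].\end{aligned}$$
Let $(a,b,c)=(a(s),b(t),c(st))$ be a product triple. We claim that
$$\mathsf A(s)+\mathsf B(t)=\mathsf C(st)\tag{6.4}$$
if either $[a13],[b12]\le2E$, or $[c12]\le2E$.

Consider the following instances of (6.3), for the lines $\{b,2,3\}$, $\{a,1,2\}$, $\{b,a,c\}$ and $\{c,1,3\}$:
$$\begin{aligned}
{[b12]}+[ab3]&=[ab2]+[b13],\\
[a13]+[ab2]&=[ab1]+[a23],\\
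[ab1]+[bc3]&=[bc1]+[ab3],\\
[bc1]+[c23]&=[c12]+[bc3].
\end{aligned}$$
Under the first hypothesis, read downwards: the left sides are successively at most $3E,5E,6E,7E$. Under the second, read upwards: the right sides are successively at most $3E,4E,5E,6E$. In both cases all four identities hold, and their sum is (6.4).

In particular $\mathsf A(1)+\mathsf B(1)=\mathsf C(1)$. Each of these three numbers is at most $E$.

**Step 3: $\mathsf C(\frac12)\le\mathsf C(1)$.** Write $a=a(1)$ and $h=c(\frac12)$. Every bracket in this step belongs to a listed basis, so (6.3) always applies.

The lines $\{1,b(1),g\}$ and $\{2,c(1),g\}$ give
$$[g12]-[g13]=\mathsf B(1),\qquad[g12]-[g23]=\mathsf C(1).$$
So $[g13]-[g23]=\mathsf A(1)$, that is, $[a13]+[g23]=[a23]+[g13]$. These are two of the three sums (2.1) for $\beta=e_3$ and the labels $a,g,1,2$. The third cannot be smaller, so
$$[ag3]\ge[a13]+[g23]-[123].$$
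The line $\{1,a,2\}$ gives
$$[ag1]=[a13]+[g12]-[123].$$
Now use the lines $\{h,1,3\}$ and $\{a,h,g\}$:
$$\mathsf C(\tfrac12)=[ah1]-[ah3]=[ag1]-[ag3]\le[g12]-[g23]=\mathsf C(1).$$

**Step 4: induction.** Suppose $\mathsf C(s_j)\le\mathsf C(1)$. Then
$$[c(s_j)12]=\mathsf C(s_j)+[c(s_j)23]\le2E.$$
If $j<m$, apply (6.4) to $(s_j,1)$ and $(1,s_j)$. This gives $\mathsf A(s_j)\le\mathsf A(1)$ and $\mathsf B(s_j)\le\mathsf B(1)$. Hence $[a(s_j)13]\le2E$ and $[b(s_j)12]\le2E$. So (6.4) also applies to $(s_j,s_j)$, and
$$\mathsf C(s_{j+1})=\mathsf A(s_j)+\mathsf B(s_j)\le\mathsf C(1).$$
Step 3 starts the induction, and we conclude that $[c(s_m)12]\le2E$. ∎

Define $w$ by
$$\langle w,\nu\rangle=10E-[c(s_m)12].$$
By (F1), $w$ is a bounded ratio. It is integral, and $N(w)\le3\ell(w)=O(n)$.

### 6.3. The value on zonotopes

Let $K_o=[0,1]^3$, and let $K_x=[0,v_x]+\varepsilon K_o$ for $x\ne o$. The volume polynomial of these bodies is Lorentzian [BH, Theorem 4.1]. Its coefficients are $p_{xyz}=6V(K_x,K_y,K_z)>0$, where $V$ is mixed volume.

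On three segments, the multilinear form $6V$ equals $|\det|$. Since $K_o$ is the sum of the three coordinate segments, the following hold as $\varepsilon\to0$, for $x,y,z\neq o$:
$$p_{ooo}=6,\qquad p_{oox}\to2\|v_x\|_1\in[2,6],\qquad p_{oyz}\to\|v_y\times v_z\|_1,$$
$$p_{xyz}\to|\det(v_x,v_y,v_z)|,\qquad\frac{p_{xxx}}{\varepsilon\,p_{oxx}}\to\frac32 .$$
For a listed line,
$$p_{xyz}/\varepsilon\to\|v_x\times v_y\|_1+\|v_x\times v_z\|_1+\|v_y\times v_z\|_1 .$$

Take $\nu=-\log p$. In each term $L(x|yz)$ of $E$, the two occurrences of $\log\varepsilon$ cancel, and $\|v_y\times v_z\|_1\ge1$. So every term of $E$ has a limit bounded by an absolute constant. Thus $E=O(m)$ for sufficiently small $\varepsilon$.

On the other hand, $[c(s_m)12]$ tends to $-\log s_m+O(1)$. Therefore, for sufficiently small $\varepsilon$,
$$\log\prod_\alpha p_\alpha^{w_\alpha}=-\langle w,\nu\rangle\ge2^m\log2-O(m).$$
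This proves the last assertion of Theorem C. Dividing by $N(w)$ gives the lower bound for $d=3$, since $\kappa(n,3)$ is nondecreasing in $n$.

For $d>3$, shift the indices of a cubic bounded ratio by $(d-3)e_{n+1}$. The result is bounded, because derivatives and restrictions of Lorentzian polynomials are Lorentzian. It has the same value of $N$. For a Lorentzian cubic $f$, the product $x_{n+1}^{d-3}f/(d-3)!$ is a limit of Lorentzian polynomials with positive coefficients [BH, Corollary 2.32]. The shifted ratio takes the same value on this product as the original ratio takes on $f$. Hence $\kappa(n+1,d)\ge\kappa(n,3)$, which completes the lower bound in Theorem C.

## 7. The upper bound in Theorem C

Fix $d\ge3$. Implied constants in this section depend on $d$.

**Proposition 7.1.** *Let $f$ be Lorentzian and $\nu(\alpha)=-\log p_\alpha$. There is an M-convex $\nu'$ with*
$$\|\nu-\nu'\|_\infty\le\exp\big(O(n^{d-2}\log n)\big).$$

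*Proof.* We use the following form of Hoffman's error bound [Sch, Theorem 10.5]. Let $A$ be an integer matrix with $M$ columns, all of whose minors have absolute value at most $H$. If $Ax\ge-\eta\mathbf 1$ with $\eta\geq0$, then there is $x'$ with $Ax'\ge0$ and $\|x-x'\|_\infty\le MH\eta$.

**A linear system.** Fix an index $o$, and put
$$\theta_\beta(x,y)=\nu(\beta xy)-\nu(\beta ox)-\nu(\beta oy)+\nu(\beta oo).$$
Up to a common term, the three sums (2.1) for $x,y,z,o$ are $\theta_\beta(x,y)$, $\theta_\beta(x,z)$ and $\theta_\beta(y,z)$. By (F3),
$$\theta_\beta(x,z)\ge\min\{\theta_\beta(x,y),\theta_\beta(y,z)\}-\log4.\tag{7.1}$$
For each $(\beta,x,y,z)$, choose one of the two linear inequalities
$$\theta_\beta(x,z)\ge\theta_\beta(x,y),\qquad\theta_\beta(x,z)\ge\theta_\beta(y,z)$$
that $\nu$ satisfies up to $\log4$. Call the resulting system $\Sigma$. By Lemma 2.1, every exact solution of $\Sigma$ is M-convex.

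**Few parameters for the entries involving $o$.** For each $\beta$ with $\beta_o\ge1$, choose a spanning tree on $[n]$ of maximum weight for the edge weights $\theta_\beta$. For $x\ne y$, let $e_\beta(x,y)$ be a lightest edge on the tree path from $x$ to $y$. Put $e_\beta(x,x)=(x,x)$. Maximality of the tree and repeated use of (7.1) give
$$0\le\theta_\beta(e_\beta(x,y))-\theta_\beta(x,y)\le n\log4.\tag{7.2}$$

Let $\mathbf z$ list the values $\nu(\alpha)$ with $\alpha_o=0$. Let $\mathbf u$ list:

- the values $\nu(\alpha)$ with $\alpha_o\ge2$;
- the values $\theta_\beta(e)$, where $\beta_o\ge1$ and $e$ is a tree edge or a diagonal pair.

The number of coordinates of $\mathbf u$ is
$$s\le|\Delta_n^{d-2}|+2n|\Delta_n^{d-3}|=O(n^{d-2}).$$

Treat all these coordinates as independent variables, and define a linear map $\Psi$ from them to functions on $\Delta_n^d$. If $\alpha_o\ne1$, the value at $\alpha$ is the corresponding coordinate. If $\alpha_o=1$, fix a decomposition $\alpha=\beta+e_x+e_y$ with $\beta_o=1$. The value at $\alpha$ is then
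$$\theta_\beta(e_\beta(x,y))+\nu(\beta ox)+\nu(\beta oy)-\nu(\beta oo),$$
read as a signed sum of four coordinates of $\mathbf u$.

By (7.2), the actual vector $(\mathbf z,\mathbf u)$ satisfies $\|\Psi(\mathbf z,\mathbf u)-\nu\|_\infty\le n\log4$. So $\Psi(\mathbf z,\mathbf u)$ satisfies $\Sigma$ up to $O(n)$.

**The minors.** Pulling $\Sigma$ back through $\Psi$ gives an integer system $A_1\mathbf z+A_2\mathbf u\ge0$. Each $\theta_\beta(x,y)$ involves at most one coordinate of $\mathbf z$, with coefficient $+1$. So each row of $A_1$ has at most one entry $+1$, at most one entry $-1$, and no other nonzero entry. Thus $A_1$ is totally unimodular.

Each row of $A_2$ has $\ell_1$-norm at most $32$, so its $j\times j$ minors are at most $32^j$ in absolute value. Let $M=O(n^d)$ be the total number of variables. Laplace expansion along the columns of $A_2$ shows that every minor of $(A_1\ A_2)$ is at most $(32M)^s$ in absolute value.

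Hoffman's bound now gives an exact solution $(\mathbf z',\mathbf u')$ at distance
$$O\big(nM(32M)^s\big)=\exp\big(O(n^{d-2}\log n)\big).$$
Take $\nu'=\Psi(\mathbf z',\mathbf u')$. ∎

For a normalized bounded ratio $w$, (F1) and Lemma 2.2 give
$$\log\prod_\alpha p_\alpha^{w_\alpha}=-\langle w,\nu\rangle\le\langle w,\nu'-\nu\rangle\le2|\Delta_n^d|\,\|\nu-\nu'\|_\infty .$$
This completes the proof of Theorem C. ∎

The last display holds for every M-convex $\nu'$. So the cubics of Section 6 give functions $-\log p$ whose sup-distance from every M-convex function is exponential in $n$. In degree two, Gromov's tree approximation theorem [Gr, §6.1] gives distance $O(\log n)$. Any analogue of that theorem for Lorentzian cubics must therefore allow an exponential error.
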